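\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\la}{\lambda}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Reality property of Wronski maps for entire functions]
{Reality property of Wronski maps\\ for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be spanned by functions $p_j(x)e^{\la_jx}$, where the $\la_j$ are
nonresonant real numbers and the $p_j$ are entire functions of zero
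exponential type. We prove that $V$ has a real basis if its discrete
Wronskian with imaginary step $2h$ is real and has all its zeros in the strip
$|\Im x|\le|h|$. For polynomials $p_j$ this is a theorem of Mukhin, Tarasov
and Varchenko. The growth bound is needed only along a sequence of circles,
and in this form it is optimal. We also treat functions of positive type,
including trigonometric polynomials. The case $h=0$ extends the B.~and
M.\,Shapiro conjecture to transcendental holomorphic curves. The proof
combines quantitative estimates for transfer matrices with polynomial
interpolation.
\end{abstract}

\maketitle

\section*{Introduction}

By Hadamard's factorization theorem, an entire function of zero exponential
type with only real zeros is a constant multiple of a real function. The
functions $e^{i\tau x}$ show that no positive type can be allowed. For
polynomials, B.~and M.\,Shapiro conjectured an extension of this fact to
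several functions: a space of polynomials has a real basis whenever all zeros
of its Wronskian are real. Eremenko and Gabrielov \cite{EG} proved it in
dimension two, and Mukhin, Tarasov and Varchenko \cite{MTV1} in all
dimensions.

The theorem was extended in \cite{MTV2} to spaces spanned by functions
$p_j(x)e^{\la_jx}$ with real $\la_j$, and to the discrete Wronskian with real
step. The imaginary step $2h$ was treated in \cite{MTV3}, where the zeros may
lie anywhere in the strip $|\Im x|\le|h|$, provided that the Wronskian is
real. For the ordinary Wronskian, later work gave a topological proof
\cite{LP} and strengthened reality to total positivity \cite{KP}, \cite{KMT}.
In all these results the $p_j$ are polynomials. On the transcendental side,
real meromorphic functions with real critical points are discussed in
\cite[Section~6]{E}, and curves whose Wronskian has few zeros are studied in
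\cite{EZ}. We know of no earlier extension of the reality theorem to
transcendental $p_j$ of small growth.

Here we remove the polynomial assumption from the main theorem of
\cite{MTV3}. The $p_j$ may be any entire functions that grow subexponentially
along some sequence of circles, and this is the exact threshold. Functions of
positive type are allowed if the Wronskian has the largest possible type. Both
results include the ordinary Wronskian. We also prove that a meromorphic
function with $\liminf T(r)/r=0$ and only real critical points maps the real
line into a circle, together with the analogous statement for curves in
projective space.

The polynomial theorem does not pass directly to the limit, because
approximating the $p_j$ by polynomials creates new zeros of the Wronskian,
which need not lie in the strip. We therefore prove inequalities that hold for
arbitrary zeros and bound the failure of reality by a sum of Blaschke type.
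They use the Bethe ansatz in the form of \cite{MTV4} and \cite{KMT}, and the
positive definite form introduced in \cite{MTV3}. We then construct
approximations that keep the zeros in a large disc exactly and make the
Blaschke sum of the other zeros small.

Section~\ref{form} states the results and shows by examples that their
hypotheses are needed. The inequalities are proved in Section~\ref{est}, and
the main theorems in Section~\ref{proof}. Section~\ref{matrix} gives a
reformulation for matrices, and Section~\ref{curves} deals with holomorphic
curves. Two algebraic statements on transfer matrices are verified in the
Appendix.

\section{Formulation of the results}\label{form}

\subsection{The main theorems}
For an entire function $f$, put $f^\#(x)=\overline{f(\bar x)}$. We call $f$
{\it real\/} if $f^\#=f$. A finite-dimensional space $V$ of entire functions
is {\it real\/} if it has a basis of real functions, or equivalently, if
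$V^\#=V$.

Fix $N\ge2$ and $h=i\eta$, where $\eta\ge0$. For $h\neq0$, the {\it discrete
Wronskian with step $2h$} is
\[
\Wr_h(f_1,\dots,f_N)=(2h)^{-N(N-1)/2}
\det\Bigl(f_j\bigl(x+h(2l-N-1)\bigr)\Bigr)_{j,l=1}^N .
\]
For $h=0$ we take its limit, the ordinary Wronskian $\det(f_j^{(l-1)})$.

We call an entire function $w\not\equiv0$ {\it admissible\/} if it is a
constant multiple of a real function and all its zeros lie in the strip
$|\Im x|\le\eta$. Real numbers $\la_1,\dots,\la_N$ are {\it nonresonant\/} if
none of the numbers $\eta(\la_j-\la_k)$ is a nonzero integer multiple of
$\pi$. For $h=0$ this is no restriction. Throughout the paper,
\[
f_j(x)=p_j(x)e^{\la_jx},\qquad V=\langle f_1,\dots,f_N\rangle,\qquad
w=\Wr_h(f_1,\dots,f_N),\qquad \la=\la_1+\dots+\la_N .
\]

\begin{theorem}\label{main}
Let $\la_1,\dots,\la_N$ be nonresonant real numbers, and let $p_1,\dots,p_N$
be entire functions such that
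\begin{equation}\label{zero}
\liminf_{r\to\infty}\ \frac1r\,\max_j\,\max_{|x|=r}\,\log^+|p_j(x)|=0 .
\end{equation}
Assume that $w$ is admissible. Then for every $\mu$, the span of the functions
$p_j$ with $\la_j=\mu$ is real. In particular, $V$ is real.
\end{theorem}

For polynomials $p_j$ and bases $Q_j=e^{\la_j}$, this is Theorem~1.1 of
\cite{MTV3}. Nonresonance is not listed there, but Example~3 below shows that
it is needed in that case too. Our proof of Theorem~\ref{main} uses the
reality of $w$ only through the symmetry of its zeros. So for $h=0$ it is
enough to assume that all zeros of $w$ are real.

For functions of positive type, one more condition is required.

\begin{theorem}\label{type}
Let $\la_1,\dots,\la_N$ be nonresonant real numbers, and let
$\sigma_1,\dots,\sigma_N\ge0$. Let $p_1,\dots,p_N$ be entire functions such
that $|p_j(x)|\le C_\varepsilon\,e^{\sigma_j|\Im x|+\varepsilon|x|}$ for every
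$\varepsilon>0$. Assume that $w$ is admissible and
\begin{equation}\label{max}
\limsup_{y\to+\infty}\ \frac{\log|w(iy)|}{y}=\sigma_1+\dots+\sigma_N .
\end{equation}
Then the conclusion of Theorem~\ref{main} holds.
\end{theorem}

The left side of \eqref{max} never exceeds the right side. Equality is
automatic if the pairs $(\la_j,\sigma_j)$ are distinct and
$p_j=\sum_\nu c_{j,\nu}e^{i\nu x}$ are finite sums over real
$\nu\in[-\sigma_j,\sigma_j]$ with $c_{j,-\sigma_j}\ne0$. Indeed, the term of
$w$ that dominates as $x\to+i\infty$ is then given by the formula
\begin{equation}\label{vand}
\Wr_h(e^{\mu_1x},\dots,e^{\mu_Nx})=e^{(\mu_1+\dots+\mu_N)x}
\prod_{j<k}\frac{\sinh h(\mu_k-\mu_j)}{h}
\end{equation}
with $\mu_j=\la_j-i\sigma_j$, and no factor vanishes. In the variable
$u=e^{ix}$ we obtain a reality theorem for the $q$-Wronskian with real
$q=e^\eta$, in which the annulus $q^{-1}\le|u|\le q$ replaces the strip.

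For $h=0$ there is a projectively invariant statement. Let
$f=(f_1,\dots,f_N)$ be linearly independent entire functions without common
zeros. They define a curve $\C\to\C\mathbb P^{N-1}$ with characteristic
\[
T(r)=\frac1{2\pi}\int_0^{2\pi}\log\|f(re^{i\vartheta})\|\,d\vartheta
-\log\|f(0)\| .
\]

\begin{theorem}\label{curve}
Assume that $\liminf_{r\to\infty}T(r)/r=0$ and that all zeros of
$\Wr_0(f_1,\dots,f_N)$ are real. Then, after a projective transformation, the
curve maps $\R$ into $\R\mathbb P^{N-1}$. In particular, a meromorphic
function with $\liminf T(r)/r=0$ and only real critical points is real up to a
fractional linear transformation of its values.
\end{theorem}

\subsection{Examples}\strut

\medskip\noindent{\it Example 1.}
Let the $\la_j$ be distinct and nonresonant, and let $\tau>0$. Take
$p_1=e^{i\tau x}$, $p_2=e^{-i\tau x}$, and $p_j=1$ for $j>2$. By \eqref{vand},
$w$ is a nonzero multiple of $e^{\la x}$, but $V$ is not real. Thus
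Theorem~\ref{main} fails as soon as the lower limit in \eqref{zero} is allowed
to be a positive number, however small. The function $e^{(1+i)\tau x}$ has no
critical points and maps $\R$ onto a spiral, so the same is true of
Theorem~\ref{curve}.

\medskip\noindent{\it Example 2.}
Let $N=2$, $\la_1=\la_2=0$, $p_1=e^{3ix}+ae^{ix}$ and
$p_2=e^{-3ix}+ae^{-ix}$. Then
\[
h\,w=\sinh6\eta+a^2\sinh2\eta+2a\sinh4\eta\,\cos2x .
\]
Choose $a^2=-\sinh6\eta/\sinh2\eta$, or $a^2=-3$ if $h=0$. Then $w$ is a
nonzero multiple of $\cos2x$, but $p_1^\#\notin V$. So condition \eqref{max}
cannot be omitted even for trigonometric polynomials.

\medskip\noindent{\it Example 3.}
Let $\eta>0$, $f_1=1$ and $f_2=(x+i)e^{\pi x/\eta}$. Then
$w=-e^{\pi x/\eta}$ is admissible, but $V$ is not real. Resonances can always
be removed by shifting the exponents: adding $\pi/\eta$ to one of the $\la_j$
only multiplies $w$ by $\pm e^{\pi x/\eta}$.

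\medskip
The strip cannot be widened, see \cite[Section~1.2]{MTV3}. We do not claim
that Theorems~\ref{main} and~\ref{type} cover all locally uniform limits of
the spaces considered in \cite{MTV3}, and we leave the description of these
limits open.

\section{Transfer matrices and quantitative reality}\label{est}

\subsection{The difference equation}
Let $h\ne0$ and $w\not\equiv0$. Consider the matrix with entries
$f_j(x+h(2l-N))$, where $1\le j\le N$ and $0\le l\le N$. Let $W_k$ be
$(2h)^{-N(N-1)/2}$ times the minor obtained by deleting the column $l=N-k$,
and put $A_k=W_k/w$. Then $W_0(x)=w(x-h)$, $W_N(x)=w(x+h)$, and every $g\in V$
satisfies
\begin{equation}\label{eq}
\sum_{k=0}^N(-1)^kA_k(x)\,g\bigl(x+h(N-2k)\bigr)=0 .
\end{equation}
If $A_k^\#=A_{N-k}$ for all $k$, then $g\mapsto g^\#$ preserves the set of
solutions of \eqref{eq}.

Let $\F_k=\bigwedge^k\C^N$, and let $e_{ab}$ be the action of the matrix unit
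$E_{ab}\in\mathfrak{gl}_N$ on $\F_k$. On $\F_k\otimes(\C^N)^{\otimes n}$, with
its standard Hermitian form, consider the operators
\[
\Omega_s=\sum_{a,b}e_{ab}\otimes E_{ba}^{(s)},\qquad H_s=2\Omega_s-1,\qquad
D=\exp\Bigl(h\sum_a\la_a(2e_{aa}-1)\Bigr).
\]
Here $(s)$ indicates the $s$-th factor of $(\C^N)^{\otimes n}$. The operator
$D$ is unitary for real $\la_a$. The operator $\Omega_s$ is the restriction of
a sum of $k$ flips, so $H_s$ is selfadjoint and $\|H_s\|\le2N+1$. For
$\bt\in\C^n$, the {\it transfer matrices\/} are the operators
\[
\T_k(\bt)=\tr_{\F_k}\bigl(D\,(1+ht_nH_n)\cdots(1+ht_1H_1)\bigr)
\quad\text{on }(\C^N)^{\otimes n}.
\]

\begin{prop}[\cite{MTV4}]\label{bethe}
Let the $p_j$ be nonzero polynomials, and let the numbers $e^{2h\la_j}$ be
distinct. Let $z_1,\dots,z_n$ be the zeros of $w$, in any order. Then there is
a vector $v\ne0$ such that
\[
\T_k(\bt)\,v=A_k(x)\,v,\qquad t_s=(x-z_s)^{-1},
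\]
for all $k$ and all $x$ with $w(x)\neq0$. Moreover, on monic $p_j$ of fixed
degrees, the map $(p_1,\dots,p_N)\mapsto\prod_s(x-z_s)$ is a finite, and hence
open, map $\C^n\to\C^n$.
\end{prop}

The next lemma is a form of \cite[Proposition~2.2]{MTV3}. We write $P_{rs}$
for the flip of the factors $r$ and $s$.

\begin{lem}\label{sym}
For real $\la_a$ we have $\T_k(\bt)^*=\T_{N-k}(\bar\bt)$. For every $c\in\C$,
\begin{equation}\label{int}
(1+cP_{12})(H_2+c)(H_1-c)=(H_2-c)(H_1+c)(1+cP_{12}).
\end{equation}
\end{lem}

The Appendix translates Proposition~\ref{bethe} from the notation of
\cite{MTV4} and proves Lemma~\ref{sym}. The following estimate places no
restriction on the zeros of $w$.

\begin{theorem}\label{estd}
Let the $p_j$ be nonzero polynomials, and let the $\la_j$ be real with
distinct $e^{2h\la_j}$. Split the zeros of $w$, with multiplicities, into two
parts $Z'$ and $Z''$, where $Z'$ is invariant under conjugation and lies in
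the strip $|\Im z|\le\eta$. For real $x$ with $w(x)\ne0$, put
\[
S=\sum_{z\in Z'\cup Z''}\frac1{|x-z|^2},\qquad
\E=\sum_{z\in Z''}\frac{|\Im z|}{|x-z|^2},\qquad \kappa=4(N+1)\eta .
\]
Then
\[
\bigl|\overline{A_k(x)}-A_{N-k}(x)\bigr|\le
2\binom Nk e^{\kappa^2S/2}\bigl(e^{\kappa\E}-1\bigr).
\]
\end{theorem}

\begin{proof}
Both sides are continuous in the $p_j$ of fixed degrees. Since the map in
Proposition~\ref{bethe} is open, we may assume that $Z'$ lies in the open
strip. Enumerate the zeros so that $z_{2l-1}=\bar z_{2l}$, $l=1,\dots,m$, are
the nonreal elements of $Z'$. The numbers $c_l=(z_{2l-1}-z_{2l})/2h$ lie in
$(-1,1)$, so the operator
\[
G=\prod_{l=1}^m(1+c_lP_{2l-1,2l})
\]
is positive definite. Let $\|\cdot\|_G$ and $\dagger$ denote the norm and the
adjoint for the form $\langle G\,\cdot\,,\cdot\rangle$.

Put $t_s=(x-z_s)^{-1}$ and consider one pair, say $l=1$. With $a=x-\Re z_1$
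and $c=c_1$, we have
\begin{equation}\label{pair}
(1+ht_2H_2)(1+ht_1H_1)=|t_1|^2\bigl(a^2+ah(H_1+H_2)+h^2X\bigr),
\end{equation}
where $X=(H_2+c)(H_1-c)$. Interchanging $t_1$ and $t_2$ replaces $X$ by
$X'=(H_2-c)(H_1+c)$. The operator $H_1+H_2$ commutes with $G$, and $GX=X'G$ by
\eqref{int}. Hence $X^\dagger X=G^{-1}X^*X'G$. Comparing spectral radii gives
$\|X\|_G^2\le\|X\|\,\|X'\|\le(2N+2)^4$, uniformly in $c$. Since $ah(H_1+H_2)$
is skew-adjoint for the new form, the $G$-norm of \eqref{pair} is at most
\begin{equation}\label{pairnorm}
|t_1|^2\Bigl(|a|\sqrt{a^2+(4N+2)^2\eta^2}+(2N+2)^2\eta^2\Bigr)
\le|t_1|^2(a^2+\kappa^2)\le e^{\kappa^2(|t_1|^2+|t_2|^2)/2}.
\end{equation}

Define $\bt^0$ by $t^0_s=t_s$ for $s\le2m$ and $t_s^0=\Re t_s$ for $s>2m$.
Conjugation of $\bt^0$ interchanges the members of each pair, so
$G\,\T_k(\bt^0)=\T_k(\bar\bt^0)\,G$ for all $k$. By Lemma~\ref{sym},
\[
\T_k(\bt^0)^\dagger=\T_{N-k}(\bt^0).
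\]
Taking diagonal matrix elements on the vector $v$ of Proposition~\ref{bethe},
we get
\begin{equation}\label{diff}
\bigl|\overline{A_k(x)}-A_{N-k}(x)\bigr|\le
\|\T_k(\bt)-\T_k(\bt^0)\|_G+\|\T_{N-k}(\bt)-\T_{N-k}(\bt^0)\|_G .
\end{equation}

For $s>2m$, the operator $ht_s^0H_s$ is skew-adjoint and commutes with $G$.
Therefore
\[
\|1+ht_s^0H_s\|_G\le e^{\kappa^2|t_s|^2/2},\qquad
\|h(t_s-t_s^0)H_s\|_G\le\kappa\,|\Im t_s| .
\]
Also, $\sum_{s>2m}|\Im t_s|=\E$. Expand the product defining $\T_k(\bt)$ in
the differences $t_s-t_s^0$, and use \eqref{pairnorm} for the pairs. The
partial trace increases norms by a factor of at most $\dim\F_k$. So each term
on the right of \eqref{diff} is at most
\[
\binom Nk e^{\kappa^2S/2}\Bigl(\prod_{s>2m}(1+\kappa|\Im t_s|)-1\Bigr)
\le\binom Nk e^{\kappa^2S/2}\bigl(e^{\kappa\E}-1\bigr).\qedhere
\]
\end{proof}

\subsection{The differential equation}
Let $h=0$, and regard $f=(f_1,\dots,f_N)$ as a column. For $w(x)\ne0$, the
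{\it Cauchy function\/} of $V$ is
\[
K(x,y)=\frac{\det\bigl(f(x),\dots,f^{(N-2)}(x),f(y)\bigr)}{w(x)}
=\sum_{m\ge0}\frac{(y-x)^{N-1+m}}{(N-1+m)!}\,\frac{\Delta_m(x)}{w(x)},
\]
where $\Delta_m=\det(f,\dots,f^{(N-2)},f^{(N-1+m)})$ and $\Delta_0=w$. The
functions $K(x,\cdot)$, with $x$ in any interval free of zeros of $w$, span
$V$. Indeed, their span contains $\partial_x^lK(x,\cdot)$ for $0\le l<N$, and
this function vanishes at $x$ to order exactly $N-1-l$.

For an $N\times N$ matrix $M$, let $\chi_m(M)$ be the complete symmetric
polynomial of degree $m$ in its eigenvalues. Put
$\mathsf d_s=\sum_{a,b}E_{ab}^{(s)}\,\partial/\partial M_{ba}$ and
$\Lambda=\operatorname{diag}(\la_1,\dots,\la_N)$. The operators below were
introduced in \cite{ALTZ}. The statement is the one-row case of the theorem of
\cite{KMT} on universal Pl\"ucker coordinates.

\begin{prop}[\cite{KMT}]\label{gaudin}
Let the $p_j$ be polynomials, let $w(x)\ne0$, and let $z_1,\dots,z_n$ be the
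zeros of $w$. Then there is a nonzero $v\in(\C^N)^{\otimes n}$ such that for
all $m\ge0$,
\[
\Bigl(\prod_{s=1}^n\Bigl(1+\frac{\mathsf d_s}{x-z_s}\Bigr)\chi_m(M)\Bigr)
\Big|_{M=\Lambda}\;v=\frac{\Delta_m(x)}{w(x)}\,v .
\]
\end{prop}

\begin{theorem}\label{estc}
Let the $p_j$ be polynomials and the $\la_j$ real. Let $x<y$ be real numbers
such that $w$ has no zeros on $[x,y]$, and put
\[
\Theta=\sum_{s=1}^n\Bigl|\arg\frac{y-z_s}{x-z_s}\Bigr| .
\]
If $\Theta<\pi/2$, then $K(x,y)\ne0$ and $|\arg K(x,y)|\le\Theta$.
\end{theorem}

\begin{proof}
Let $d\xi$ be the invariant probability measure on the unit sphere of $\C^N$.
We use the classical formula
$\chi_m(M)=\binom{N-1+m}{m}\int(\xi^*M\xi)^m\,d\xi$. With $\tau=y-x$, it gives
\[
\sum_{m\ge0}\frac{(N-1)!\,\tau^m}{(N-1+m)!}\,\chi_m(M)
=\int e^{\tau\xi^*M\xi}\,d\xi .
\]
The operator $\mathsf d_s$ multiplies the integrand by $\tau(\xi\xi^*)^{(s)}$.
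By Proposition~\ref{gaudin}, the number $(N-1)!\,\tau^{1-N}K(x,y)$ is an
eigenvalue of
\[
\int e^{\tau\xi^*\Lambda\xi}\;\bigotimes_{s=1}^n
\Bigl(1+\frac{\tau}{x-z_s}\,\xi\xi^*\Bigr)\,d\xi .
\]
The integrand is a normal operator. Its eigenvalues are positive multiples of
the products $\prod_{s\in I}(y-z_s)/(x-z_s)$, where $I\subset\{1,\dots,n\}$.
They lie in the convex cone $\{\zeta\ne0:|\arg\zeta|\le\Theta\}$. Hence this
cone contains the numerical range of the integrand, and therefore that of the
integral.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{type}}\label{proof}

\subsection{Approximation by polynomials}\label{approx}
Let $R$ run through a sequence tending to infinity. Fix $\sigma_j\ge0$ and put
$\sigma=\sigma_1+\dots+\sigma_N$. In this subsection, the $p_j$ and the real
numbers $\la_j$ may depend on $R$. The $\la_j$ stay bounded, and the $p_j$
need only be holomorphic near the disc $|x|\le2R$. We assume:
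\begin{enumerate}
\item[(A)] $\log|p_j(x)|\le\sigma_j|\Im x|+o(R)$ uniformly for $|x|\le2R$;
\item[(B)] $w$ has no zeros with $|x|\le3R/2$ and $|\Im x|>\eta$;
\item[(C)] $\log|w(\pm iR)|\ge\sigma R-o(R)$ for both signs.
\end{enumerate}
Put $\omega=we^{-\la x}$. It is a multilinear expression, with bounded
coefficients, in shifted values of the $p_j$, or in their derivatives if
$h=0$. So (A), together with Cauchy's inequalities if $h=0$, gives positive
numbers $\varepsilon_R\to0$ such that
\begin{equation}\label{up}
\log|\omega(x)|\le\sigma|\Im x|+\varepsilon_RR,\qquad|x|\le3R/2 .
\end{equation}

\begin{lem}\label{harnack}
Under assumptions {\rm(A)--(C)}, we have
$R^{-1}\log|\omega(Rx)|\to\sigma|\Im x|$ locally uniformly in
$\{|x|<3/2,\ \Im x\ne0\}$. If $\sigma=0$ and $\log|w(x_0)|\ge-o(R)$ at a fixed
point $x_0$, then {\rm(C)} follows from {\rm(A)} and {\rm(B)}.
\end{lem}

\begin{proof}
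The function $u(x)=\sigma|\Im x|+\varepsilon_R-R^{-1}\log|\omega(Rx)|$ is
nonnegative. It is harmonic in the two regions
$\{|x|<3/2,\ \pm\Im x>\eta/R\}$, and (C) says that $u(\pm i)\to0$. The first
claim follows from Harnack's inequality.

If $\sigma=0$, then $u$ is superharmonic in $|x|<3/2$. Its mean over the disc
$|x-x_0/R|\le4/3$ is at most $u(x_0/R)=o(1)$. For large $R$, this disc
contains the discs $|x\mp i|\le1/4$, where $u$ is harmonic. Hence
$u(\pm i)\to0$.
\end{proof}

Let $\Phi(x)=\log|x+\sqrt{x^2-1}|\ge0$ be the Green function of
$\C\setminus[-1,1]$. We use Hermite's remainder formula and Bernstein's
inequality, see \cite{W}. The latter states that
$|Q(x)|\le e^{d\,\Phi(x/R)}\max_{[-R,R]}|Q|$ for polynomials $Q$ of degree at
most $d$.

\begin{lem}\label{herm}
Assume {\rm(A)} and fix $\delta>0$. Every sufficiently small $\gamma>0$ has
the following property. Let $\psi=\psi_R$ be nonzero polynomials of degree at
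most $\gamma R$ with all zeros in $|x|\le\gamma R$. Then for large $R$ there
are polynomials $\tilde p_j$ of degree at most $(\sigma_j+\delta)R$ such that
$(p_j-\tilde p_j)/\psi$ is holomorphic, and $|p_j-\tilde p_j|\le e^{-\gamma R}$
in the $\gamma R$-neighborhood of $[-R,R]$.
\end{lem}

\begin{proof}
Fix $j$, and choose $s\in(0,1)$ so small that
$4\beta=(\sigma_j+\delta/2)s-\sigma_j\sinh s$ is positive. Let $C_d$ be the
Chebyshev polynomial of degree $d=\lceil(\sigma_j+\delta/2)R\rceil$. Let
$\tilde p_j$ be the Hermite interpolant of $p_j$ at the zeros of
$\psi(x)C_d(x/R)$. Its degree is as required if $\gamma<\delta/2$.

Let $\Gamma$ be the ellipse $\Phi(t/R)=s$. It lies in $|t|<2R$, and its
distance from $[-R,R]$ is $2cR$, where $c=(\cosh s-1)/2$. Take $\gamma\le c$.
For $x$ in the $\gamma R$-neighborhood of $[-R,R]$, we have
\[
p_j(x)-\tilde p_j(x)=\frac1{2\pi i}\int_\Gamma
\frac{\psi(x)}{\psi(t)}\,\frac{C_d(x/R)}{C_d(t/R)}\,\frac{p_j(t)\,dt}{t-x}\,.
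\]
On $\Gamma$ we have $|\Im t|\le R\sinh s$ and $|C_d(t/R)|\ge\sinh ds$. Hence
$|p_j(t)/C_d(t/R)|\le e^{-4\beta R+o(R)}$. For small $\gamma$, we also have
\[
|\psi(x)/\psi(t)|\le(3/c)^{\gamma R}\le e^{\beta R},\qquad
|C_d(x/R)|\le e^{d\,\Phi(x/R)}\le e^{\beta R}.
\]
Since $|t-x|\ge cR$, the remainder is at most $e^{-2\beta R+o(R)}$. It remains
to require $\gamma\le\beta$.
\end{proof}

\begin{prop}\label{key}
Assume {\rm(A)--(C)} and fix $\delta>0$. There is $\theta>0$ such that for
large $R$ and $\rho=\theta R$, there are polynomials $\tilde p_j$ with the
following properties, where
$\tilde w=\Wr_h(\tilde p_1e^{\la_1x},\dots,\tilde p_Ne^{\la_Nx})$.
\begin{enumerate}
\item[(i)] $|\tilde p_j-p_j|\le e^{-\rho}$ for $|x|\le2\rho$.
\item[(ii)] The functions $\tilde w$ and $w$ have the same zeros in
$|x|\le2\rho$, with the same multiplicities.
\item[(iii)] The other zeros $z$ of $\tilde w$ are $O(R)$ in number and
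satisfy $\sum|\Im z|/|z|^2\le3N\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\gamma\le1$ from Lemma~\ref{herm} and put
$\theta=\gamma/\bigl(N(40\sigma+11)\bigr)$. By Lemma~\ref{harnack},
\begin{equation}\label{low}
\log|\omega(\pm i\rho)|=\sigma\rho+o(R).
\end{equation}
Let $Y$ be the monic polynomial whose zeros are those of $w$ in $|x|\le4\rho$.
They lie in $|x-i\rho|\le5\rho$. Jensen's formula for the disc
$|x-i\rho|\le10\rho$, with \eqref{up} and \eqref{low}, gives
$\deg Y\le(15\sigma+1)\rho$ for large $R$. So Lemma~\ref{herm} applies to
\[
\psi(x)=\prod_{l=1}^NY\bigl(x-h(2l-N-1)\bigr).
\]
It yields polynomials $\tilde p_j$ satisfying (i). Corresponding entries of
the determinants defining $\tilde w$ and $w$ are congruent modulo $Y$. This
also holds for $h=0$, when $\psi=Y^N$. Hence, with
$\tilde\omega=\tilde we^{-\la x}$, the function $\tilde\omega/\omega-1$ is
holomorphic near the disc $|x|\le4\rho$. By multilinearity,
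\begin{equation}\label{err}
|\tilde\omega(x)-\omega(x)|\le e^{\sigma|\Im x|-\gamma R+o(R)}
\end{equation}
in the $\gamma R/2$-neighborhood of $[-R,R]$, which contains that disc.

Put $b=(4\sigma+1)\rho$. On the circle $|x|=4\rho$ we have
$\log|\omega|\le b$ and $\log|\tilde\omega-\omega|\le b-\gamma R$. Let $U\ge0$
be the Poisson integral of $b-\log|\omega|$ over this circle. Since
$\log|\omega|$ is subharmonic, $U(i\rho)\le b-\log|\omega(i\rho)|\le2b$.
Harnack's inequality gives $U\le5U(i\rho)\le10b$ in $|x|\le2\rho$. Therefore
\begin{equation}\label{ratio}
\log|\tilde\omega/\omega-1|\le U-\gamma R\le-\rho,\qquad|x|\le2\rho .
\end{equation}
This proves (ii).

The polynomial $\tilde\omega$ has degree at most $(\sigma+N\delta)R$. By
\eqref{up} and \eqref{err}, it is bounded by $e^{o(R)}$ on $[-R,R]$. Replace
each zero $z$ of $\tilde\omega$ by $z^-=\Re z-i|\Im z|$, keeping the leading
coefficient. The resulting polynomial $Q$ has the same modulus on $\R$. Since
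$\Phi(i\theta)\le\theta$, Bernstein's inequality gives
$\log|Q(i\rho)|\le(\sigma+N\delta)\rho+o(R)$. By \eqref{low} and
\eqref{ratio},
\[
\log|Q(i\rho)|-\tfrac12\log|\tilde\omega(i\rho)\,\tilde\omega(-i\rho)|
\le N\delta\rho+o(R).
\]
The left side equals
\[
\sum_z-\frac14\log\Bigl(1-\frac{4\rho\,|\Im z|}{|i\rho-z^-|^2}\Bigr)
\ \ge\ \sum_z\frac{\rho\,|\Im z|}{(\rho+|z|)^2}
\ \ge\ \frac{4\rho}9\sum_{|z|>2\rho}\frac{|\Im z|}{|z|^2}\,.
\]
This proves (iii).
\end{proof}

\subsection{Reality of the equation}\label{realeq}
Now let the $p_j$ and $\la_j$ be as in Theorem~\ref{main} or~\ref{type}.
Assumption (B) holds because $w$ is admissible. In the first case, take
$\sigma_j=0$ and let $2R$ run through a sequence realizing \eqref{zero}. Then
(A) holds by the maximum principle, and (C) by Lemma~\ref{harnack}. In the
second case, let $R$ run through a sequence realizing \eqref{max}. Then (A) is
clear, and (C) holds because $|w(-iR)|=|w(iR)|$.

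Fix $\delta>0$ and apply Proposition~\ref{key}. If $h\neq0$, we first change
each $\la_j$ by $O(1/R)$, and $p_j$ accordingly, so that the $f_j$ stay the
same and the numbers $e^{2h\la_j}$ become distinct. This preserves (A)--(C).
By (i), the functions $\tilde f_j=\tilde p_je^{\la_jx}$ converge to $f_j$
locally uniformly as $R\to\infty$.

\medskip\noindent{\it The case $h\ne0$.}
Fix a real $x$ with $w(x)\ne0$. Apply Theorem~\ref{estd} to the $\tilde f_j$,
taking for $Z'$ the zeros in $|z|\le2\rho$. This choice is allowed by (ii). By
(iii), we have $\limsup\E\le3N\delta$, and the contribution of $Z''$ to $S$ is
$O(1/R)$. Furthermore,
\[
\sum_{\tilde w(z)=0}(x-z)^{-2}=-(\log\tilde w)''(x)\ \longrightarrow\
-(\log w)''(x).
\]
So the sums $\sum_{z\in Z'}\Re\,(x-z)^{-2}$ are bounded. For $z$ in the strip
with $|x-z|\ge2\eta$, we have $\Re\,(x-z)^{-2}\ge\frac12|x-z|^{-2}$. It
follows that the sum $S_0=\sum_{w(z)=0}|x-z|^{-2}$ is finite and $S\to S_0$.
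In the limit,
\[
\bigl|\overline{A_k(x)}-A_{N-k}(x)\bigr|\le
2\binom Nk e^{\kappa^2S_0/2}\bigl(e^{3N\kappa\delta}-1\bigr).
\]
Since $\delta$ is arbitrary, $A_k^\#=A_{N-k}$. Thus every $f_j^\#$ satisfies
\eqref{eq}.

\medskip\noindent{\it The case $h=0$.}
Let $x<y$ lie in a real interval free of zeros of $w$. Apply
Theorem~\ref{estc} to the $\tilde f_j$. By (ii), the zeros of $\tilde w$ in
$|z|\le2\rho$ contribute nothing to $\Theta$. For large $R$, any other zero
contributes at most $2(y-x)|\Im z|/|z|^2$. So
\begin{equation}\label{theta}
\Theta\le6N(y-x)\delta .
\end{equation}
Letting $R\to\infty$ and then $\delta\to0$, we get $K(x,y)\ge0$. Hence the
functions $K(x,\cdot)$ are real. They span $V$, so $f_j^\#\in V$ for all $j$.

\subsection{End of the proof}
We return to the original exponents $\la_j$. Put
\[
c_{jk}=\Wr_h(f_1,\dots,f_{k-1},f_j^\#,f_{k+1},\dots,f_N)\big/w .
\]
It suffices to show that $c_{jk}$ is a constant, equal to zero unless
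$\la_j=\la_k$. Cramer's rule then gives
$p_j^\#=\sum_{k:\,\la_k=\la_j}c_{jk}\,p_k$.

If $h=0$, we already know that $c_{jk}$ is constant. If $h\ne0$, then the
discrete Wronskian $W$ of any $N$ solutions of \eqref{eq} satisfies
$A_0(x)W(x+h)=A_N(x)W(x-h)$. Hence $c_{jk}$ is $2h$-periodic. Its poles can
lie only in the strip $|\Im x|\le\eta$, so it has none. Thus
$c_{jk}(x)=\sum_{m\in\Z}a_me^{m\pi x/\eta}$, where $a_m$ is the mean of
$c_{jk}(x)e^{-m\pi x/\eta}$ over any vertical segment of length $2\eta$.

Fix $\varepsilon\in(0,1)$. The function $p_j^\#$ satisfies the same bound (A)
as $p_j$. Estimate the numerator of $c_{jk}$ by (A) and the denominator by
Lemma~\ref{harnack}. At points within a bounded distance of
$R(\pm1+i\varepsilon)$, this gives
\[
\log|c_{jk}(x)|\le
R\bigl(\pm(\la_j-\la_k)+\sigma_j\varepsilon+o(1)\bigr).
\]
For $h=0$, we conclude that $c_{jk}=0$ unless $\la_j=\la_k$. For $h\ne0$, we
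get
\[
\log|a_m|\le
R\bigl(-|\la_j-\la_k-m\pi/\eta|+\sigma_j\varepsilon+o(1)\bigr).
\]
Since $\varepsilon$ is arbitrary, $a_m=0$ unless $\la_j-\la_k=m\pi/\eta$. By
nonresonance, this equality forces $m=0$ and $\la_j=\la_k$. This completes the
proof of Theorems~\ref{main} and~\ref{type}. \qed

\section{Matrix reformulation}\label{matrix}

The simplest trigonometric case of Theorem~\ref{type} is a multiplicative
counterpart of \cite[Theorem~4.2]{MTV3}. Let $q>1$, let $\xi_1,\dots,\xi_N$ be
distinct points of the unit circle, and let $a_1,\dots,a_N\in\C$. Consider the
matrix $\mathcal Z$ with entries
\[
\mathcal Z_{jk}=a_j\prod_{l\ne k}\frac{q\xi_j-q^{-1}\xi_l}{\xi_k-\xi_l}\,.
\]

\begin{theorem}
Assume that the eigenvalues of $\mathcal Z$ lie in the annulus
$q^{-1}\le|u|\le q$ and, counted with multiplicities, are invariant under
$u\mapsto1/\bar u$. Then $|a_j|=1$ for all $j$.
\end{theorem}

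\begin{proof}
Put $\eta=\log q$ and choose real $\la_j$ with $\xi_j=e^{2h\la_j}$. They are
distinct and nonresonant. Take $p_j=e^{ix/2}-a_je^{-ix/2}$ and $\sigma_j=1/2$.
Up to a nonzero constant, $w$ equals
\[
e^{\la x-iNx/2}\det\bigl(e^{ix}(\xi_j/q)^{l-1}
-a_jq^{1-N}(q\xi_j)^{l-1}\bigr)_{j,l=1}^N .
\]
Lagrange interpolation at the points $\xi_k/q$ gives
$a_jq^{1-N}(q\xi_j)^{l-1}=\sum_k\mathcal Z_{jk}(\xi_k/q)^{l-1}$. So $w$ is a
nonzero multiple of $e^{\la x-iNx/2}\det(e^{ix}-\mathcal Z)$. The assumptions
on the eigenvalues make $w$ admissible, and \eqref{max} holds because
$\det\mathcal Z\ne0$. By Theorem~\ref{type}, each $p_j^\#$ is proportional to
$p_j$, which means that $|a_j|=1$.
\end{proof}

The annulus cannot be enlarged. For $N=2$, $\xi_1=-\xi_2$ and $a_1=1/a_2=a>1$,
the matrix $\mathcal Z$ has determinant $1$ and trace
$(a+a^{-1})(q+q^{-1})/2$. Its eigenvalues are real and tend to $q^{\pm1}$ as
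$a\to1$.

\section{Holomorphic curves}\label{curves}

We prove Theorem~\ref{curve}. Here $h=0$ and $\la_j=\sigma_j=0$. Let $R$ run
through a sequence with $T(3R)=o(R)$. Let $\varphi$ be a holomorphic function
in $|x|<3R$ whose real part is the Poisson integral of $\log\|f\|$ over the
boundary circle. The function $u=\Re\varphi-\log\|f\|$ is nonnegative and
superharmonic, and $u(0)=T(3R)$. For fixed $L$, its mean over $|x|=2L$ is at
most $T(3R)$. The Poisson formula for $\Re\varphi$ on this smaller circle
gives
\[
|\Re\varphi(x)|\le3T(3R)+O(1)=o(R),\qquad|x|\le L .
\]

The functions $f_je^{-\varphi}$ are bounded by $1$, and their Wronskian is
$we^{-N\varphi}$. By Lemma~\ref{harnack}, they satisfy (A)--(C) in the role of
the $p_j$. Let $\tilde p_j$ be the polynomials given by Proposition~\ref{key}.
By (i), the functions $\tilde p_je^\varphi$ converge to $f_j$ locally
uniformly.

Let $I$ be a real interval free of zeros of $w$, and let $x<y$ lie in $I$. The
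quantity
\[
J(x,y)=K(x,y)^N\,w(x)/w(y)
\]
does not change when all the $f_j$ are multiplied by the same nonvanishing
holomorphic function. For the polynomials $\tilde p_j$ and small $\delta$,
Theorem~\ref{estc} gives $|\arg J|\le(N+1)\Theta$, and $\Theta$ satisfies
\eqref{theta}. Letting $R\to\infty$ and then $\delta\to0$, we obtain
$J(x,y)\ge0$ for the functions $f_j$.

Near $I$, the functions $g_j=f_jw^{-1/N}$ have Wronskian $1$. So their Cauchy
function $K_g$ satisfies $K_g^N=J\ge0$. Since
$K_g(x,y)\sim(y-x)^{N-1}/(N-1)!$ as $y\to x$, it is positive for $y$ slightly
larger than $x$. By analyticity, it is real for all $y\in I$. The functions
$K_g(x,\cdot)$ span $\langle g_1,\dots,g_N\rangle$, so this space has a basis
that is real on $I$. The ratios of the corresponding basis elements of
$\langle f_1,\dots,f_N\rangle$ are meromorphic in $\C$ and real on $I$. Hence
they are real on $\R$, and the theorem follows. \qed

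\appendix
\section*{Appendix}

\noindent{\it Derivation of Proposition~\ref{bethe}.}
The result of \cite[Theorem~5.2 and Corollary~5.4]{MTV4} is as follows. Let
$q_1,\dots,q_N$ be distinct nonzero numbers, and let $\phi_j(u)$ be $q_j^u$
times a nonzero polynomial. Suppose that
\[
\det\bigl(\phi_j(u-l)\bigr)_{j,l=1}^N
=\mathrm{const}\,\prod_jq_j^u\,\prod_{s=1}^n(u-b_s),
\qquad b_s\ne b_r+1\ \text{ for }s>r .
\]
Put $R_{as}(u)=1+P_{as}/u$ and $L_a(u)=R_{an}(u-b_n)\cdots R_{a1}(u-b_1)$,
where $a$ labels an auxiliary copy of $\C^N$. Let
\[
B_k(u)=\tr_{\F_k}\bigl(\operatorname{diag}(q_1,\dots,q_N)^{\otimes k}\,
L_1(u)L_2(u-1)\cdots L_k(u-k+1)\bigr).
\]
Then the $B_k(u)$ act on a weight subspace of $(\C^N)^{\otimes n}$ as in the
regular representation of the algebra of functions on the fiber of the
discrete Wronski map. In particular, they have a common eigenvector whose
eigenvalues $F_k(u)$, with $F_0=1$, satisfy
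$\sum_k(-1)^kF_k(u)\phi_j(u-k)=0$ for all $j$. The finiteness of the discrete
Wronski map is \cite[Proposition~3.1]{MTV2}, see also
\cite[Section~5.3]{MTV4}.

For auxiliary indices $a<k$, the product $P_{as}P_{ks}=P_{ks}P_{ak}$ acts on
$\F_k\otimes\C^N$ as $-P_{ks}$. By induction on $k$, the product
$R_{1s}(u)\cdots R_{ks}(u-k+1)$ acts there as $1+\Omega_s/u$.

Now take $\phi_j(u)=f_j(2hu)$, $q_j=e^{2h\la_j}$ and $2hu=x+Nh$. Then
$2h(u-b_s)=x-h-z_s$, and comparison with \eqref{eq} gives
$F_k(u)=A_k(x)/A_0(x)$. Since $A_0(x)=e^{-\la h}\prod_s(1-ht_s)$ and
\[
(1-ht_s)\Bigl(1+\frac{\Omega_s}{u-b_s}\Bigr)=1+ht_sH_s,
\]
we have $A_0(x)B_k(u)=\T_k(\bt)$. This proves the proposition when no two
zeros differ by $2h$. Since the discrete Wronski map is open, the general case
follows by perturbing the $p_j$ and taking a limit of unit eigenvectors. \qed

\medskip\noindent{\it Proof of Lemma~\ref{sym}.}
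Put $\epsilon_{ab}=2e_{ab}-\delta_{ab}$. The coefficient of
$E_{b_1a_1}\otimes\dots\otimes E_{b_na_n}$ in $\T_k(\bt)$ is
\[
\tr_{\F_k}\Bigl(e^{h\sum_a\la_a\epsilon_{aa}}
(\delta_{a_nb_n}+ht_n\epsilon_{a_nb_n})\cdots
(\delta_{a_1b_1}+ht_1\epsilon_{a_1b_1})\Bigr).
\]
The $\epsilon_{ab}$ are real matrices, so complex conjugation replaces $h$ by
$-h$ and $\bt$ by $\bar\bt$. The Hodge isomorphism $\F_k\to\F_{N-k}$ carries
$\epsilon_{ab}$ to $-\epsilon_{ba}$. Hence the conjugate of this coefficient
is the coefficient of $E_{a_1b_1}\otimes\dots\otimes E_{a_nb_n}$ in
$\T_{N-k}(\bar\bt)$. This is the first claim.

The commutation relations of $\mathfrak{gl}_N$ give
$[H_2,H_1]=2P_{12}(H_2-H_1)$. Let $X=(H_2+c)(H_1-c)$ and $X'=(H_2-c)(H_1+c)$.
Then
\[
X-X'=2c(H_1-H_2),\qquad P_{12}X-X'P_{12}=P_{12}[H_2,H_1]=2(H_2-H_1).
\]
Adding $c$ times the second identity to the first gives \eqref{int}. \qed

\end{document}
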